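\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rep}{rep}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title[Families of modules in all large dimensions]{Wild algebras have families of indecomposable modules in all large dimensions}
\author{Claude}
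\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two operations on the curves which model modules over a gentle algebra, taking powers of a closed curve and moving an endpoint of an arc, are given counterparts for every finite dimensional algebra over an algebraically closed field of characteristic zero. This yields two strengthenings of the second Brauer--Thrall theorem. If there are infinitely many indecomposable modules of length $d$, then the same holds for every multiple of $d$. If the algebra is wild, then in every sufficiently large length there are infinitely many indecomposable modules, and they can be chosen not to be fixed by the Auslander--Reiten translation.
\end{abstract}

\maketitle

\section*{Introduction}

Baur and Coelho Sim\~oes~\cite{BCS} describe the modules over a gentle algebra by curves on a tiled surface, building on the classification in~\cite{BR}. Their model displays all the continuous families of indecomposable modules. The families come from closed curves and their powers, and their dimensions are intersection numbers. The remaining modules come from arcs, and the Auslander--Reiten translation $\tau$ acts on these by moving endpoints. Thus a module either has endpoints or varies in a family, but never both.

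For an arbitrary algebra, much less is known about where the families occur. The second Brauer--Thrall theorem says that a representation-infinite algebra has infinitely many indecomposable modules of dimension $d$ for infinitely many $d$; see~\cite{Bau,Bo85}. Smal\o~\cite{Sm} showed that one such $d$ forces infinitely many others, without locating them, and Bongartz~\cite{Bo16} showed that \emph{some} $d$ occurs together with all its multiples. For a wild algebra, the definition provides the multiples of the rank of a certain bimodule, and says nothing about the dimensions in between. Bongartz~\cite{Bo13} proved that there are no gaps in the lengths of indecomposable modules. For families there can be gaps, as the Kronecker algebra shows.

In this article we show that powers and endpoint moves make sense without a surface, and we use them to locate families. Throughout, $k$ is an algebraically closed field of characteristic zero and $A$ is a finite dimensional $k$-algebra. We assume that $A$ is basic, so that dimension and length agree, and we count modules up to isomorphism. Our first result concerns powers.

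\begin{thm}[Theorem~\ref{thm:ray} and Corollary~\ref{cor:multiples}]\label{thmA}
If $A$ has infinitely many indecomposable modules with dimension vector $\mathbf d$, then it has infinitely many with dimension vector $n\mathbf d$, for every $n\geq 1$.
\end{thm}

To speak about endpoints, we attach to a module $X$ and a simple module $S$ the two \emph{defects}
\begin{align*}
f_S(X)&=\dim\Ext^1_A(S,X)-\dim\Hom_A(X,S),\\
f^S(X)&=\dim\Ext^1_A(X,S)-\dim\Hom_A(S,X).
\end{align*}
The first compares the ways of adding $S$ to the top of $X$ with the ways of removing it, and the second does the same for the socle. We prove that an indecomposable module with a positive defect can be lengthened by one step without becoming decomposable, and that this can be done injectively on any finite set of such modules of equal dimension (Theorem~\ref{thm:move}). We also prove that wild algebras are exactly those for which some family has a positive defect (Corollary~\ref{cor:criteria}). Together with Theorem~\ref{thmA}, these facts give the main result.

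\begin{thm}[Theorem~\ref{thm:main}]\label{thmB}
Let $A$ be wild, and let $r$ be the rank of a bimodule exhibiting this. For every $d\geq 2r^2$ there are infinitely many indecomposable $A$-modules $X$ of dimension $d$ with $X\not\cong\tau X$.
\end{thm}

In particular, an algebra whose families miss infinitely many dimensions is tame. Crawley-Boevey~\cite{CB} proved that over a tame algebra almost all indecomposable modules of each dimension satisfy $X\cong\tau X$, and he conjectured the converse. The work closest to ours is the recent proof of this converse by Chen, Chen, Wen and Xia~\cite{CCWX}, who also record an earlier statement of it by Zhang and Xu. They obtain the conclusion of Theorem~\ref{thmB} for \emph{some} $d\leq r^2$. By Theorem~\ref{thmB}, Crawley-Boevey's condition only has to be checked on an arbitrary infinite set of dimensions.

Several ideas below come from elsewhere. The use of self-extensions obtained by differentiating coefficients, combined with an induction on dimension, is taken from~\cite{CCWX}. The functor $X\mapsto X[2]$ is the prolongation functor of differential algebra. Detecting direct summands by traces follows Benson and Carlson~\cite{BC}. The raising and lowering operators on a modular lattice are those of Stanley~\cite{St}, and generic characters were used to detect absolutely indecomposable quiver representations by Hausel, Letellier and Rodriguez-Villegas~\cite{HLRV}.

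We point out two limitations. Characteristic zero is used in both operations, whereas~\cite{CCWX} works in every characteristic. Also, our families have at least one parameter, and we do not determine the largest number of parameters in a given dimension.

Section~\ref{sec:background} collects the background. Section~\ref{sec:powers} constructs the powers of a family and proves Theorem~\ref{thmA}. Section~\ref{sec:endpoints} treats endpoints, proves Theorem~\ref{thmB} and ends with examples.

\section{Families of modules: basic notions and properties}\label{sec:background}

Modules are finite dimensional left modules. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. If $\eta$ is an extension class, then $\alpha\eta$ and $\eta\beta$ denote its pushout along $\alpha$ and its pullback along $\beta$. For Auslander--Reiten theory we refer to~\cite{ARS}. We shall use that
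\begin{equation}\label{eq:AR}
\ext(X,S)=\hom(S,\tau X),\qquad \ext(S,X)=\hom(\tau^{-1}X,S)
\end{equation}
for $X$ indecomposable and $S$ simple. In particular, all defects of $X$ vanish if $X\cong\tau X$.

\begin{definition}
The algebra $A$ is \emph{wild} if there is an $A$-$k\langle x,y\rangle$-bimodule $T$, free of finite rank $r$ over $k\langle x,y\rangle$, such that $T\otimes-$ preserves indecomposability and reflects isomorphism classes of finite dimensional modules. We call $T$ a \emph{wild bimodule of rank $r$}.
\end{definition}

By Drozd's theorem~\cite{Dr,CB}, $A$ is tame if and only if it is not wild. Here representation-finite algebras count as tame.

It is convenient to replace a one-parameter family by its generic member. Let $L$ be an algebraic closure of $k(t)$, let $x\mapsto x'$ be the extension of $d/dt$ to $L$, and put $A_L=A\otimes_kL$. After choosing a basis, an $A_L$-module $X$ of dimension $d$ is a $k$-algebra homomorphism $\rho_X\colon A\to M_d(L)$. Dimensions attached to $A_L$-modules are taken over $L$. We call $X$ \emph{constant} if it is isomorphic to $X_0\otimes_kL$ for an $A$-module $X_0$. The simple $A_L$-modules are constant, and we identify them with the simple $A$-modules.

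Let $\rep_d(A)$ be the variety of $A$-module structures on $k^d$, with its action of $\GL_d$.

\begin{lemma}\label{lem:transfer}
A constructible $\GL_d$-stable subset $\mathcal Z$ of $\rep_d(A)$ contains infinitely many orbits if and only if $\mathcal Z(L)$ contains a non-constant module.
\end{lemma}
\begin{proof}
If $\mathcal Z$ is a finite union of orbits, then every $L$-point of $\mathcal Z$ lies in one of them and is constant. Otherwise $\mathcal Z$ contains an irreducible, locally closed, stable subset $\mathcal Z'$ consisting of infinitely many orbits of equal dimension. These orbits are closed in $\mathcal Z'$. Choose an irreducible curve in $\mathcal Z'$ which meets two of them. Its generic point lies in none of the orbits, and its function field embeds in $L$ over $k$.
\end{proof}

We apply this to sets defined by indecomposability, by the dimension vector and by the values of defects. These conditions are first-order. Hence they define constructible sets, whose $L$-points are the $A_L$-modules satisfying the same conditions.

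\begin{definition}
For an $A_L$-module $X$, let $X[2]$ be the module given by
\[
a\longmapsto\begin{pmatrix}\rho_X(a)&0\\ \rho_X(a)'&\rho_X(a)\end{pmatrix}\qquad(a\in A).
\]
The \emph{tangent class} $e_X\in\Ext^1_{A_L}(X,X)$ is the class of the evident sequence $0\to X\to X[2]\to X\to0$.
\end{definition}

A morphism $\alpha\colon X\to Y$ induces the morphism $\left(\begin{smallmatrix}\alpha&0\\ \alpha'&\alpha\end{smallmatrix}\right)\colon X[2]\to Y[2]$. Therefore
\begin{equation}\label{eq:natural}
\alpha e_X=e_Y\alpha .
\end{equation}
In particular, $e_X$ does not depend on the basis and is compatible with direct sums.

\begin{lemma}\label{lem:constant}
An $A_L$-module $X$ is constant if and only if $e_X=0$.
\end{lemma}
\begin{proof}
A constant module has a basis in which $\rho_X'=0$. Conversely, let $e_X=0$. Then there is a matrix $\gamma$ with $\rho_X(a)'=[\gamma,\rho_X(a)]$ for all $a\in A$. The entries of $\rho_X$ and $\gamma$ lie in a finite extension of $k(t)$. So $X$ is the generic member of a family $\rho\colon C\to\rep_d(A)$ over a smooth irreducible curve. After shrinking $C$, this family is everywhere tangent to the orbits, and the orbits which it meets have a common dimension $s$.

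The differential of the map $\GL_d\times C\to\rep_d(A)$ then has rank $s$. In characteristic zero, it follows that the closure of the image has dimension $s$. This closure is irreducible, so it contains only one orbit of dimension $s$. Hence $\rho(C)$ lies in a single orbit, and $X$ is constant.
\end{proof}

\section{Powers of a family}\label{sec:powers}

For a band module, the $n$-th power of the closed curve corresponds to replacing the parameter by a Jordan block of size $n$. The following definition does this for any module.

\begin{definition}
Let $X$ be an $A_L$-module and $J$ a nilpotent square matrix over $k$. The module $X[J]$ is given by the Taylor expansion
\[
a\longmapsto\sum_{i\geq0}\frac1{i!}\,\rho_X(a)^{(i)}\otimes J^i\qquad(a\in A).
\]
If $J$ is a Jordan block of size $n$, we write $X[n]$. We put $X[0]=0$.
\end{definition}

The isomorphism class of $X[J]$ depends only on that of $X$ and on the conjugacy class of $J$, and the construction is additive in both. Moreover, $X[J][J']\cong X[J\otimes1+1\otimes J']$. The Clebsch--Gordan rule therefore gives
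\begin{equation}\label{eq:CG}
X[m][n]\cong\bigoplus_{i=0}^{\min(m,n)-1}X[m+n-1-2i].
\end{equation}
In particular, $X[n][2]\cong X[n+1]\oplus X[n-1]$. This shows that $X[n]$ can be decomposable even when $X$ is indecomposable and non-constant. The aim of this section is to show that this happens only if $X$ is itself a proper power.

For $Y$ indecomposable, write $[Z:Y]$ for the multiplicity of $Y$ as a direct summand of $Z$.

\begin{lemma}\label{lem:symmetric}
Let $X$ and $Y$ be $A_L$-modules.
\begin{enumerate}
\item We have $\hom(X[n],Y)=\hom(X,Y[n])$ for all $n$.
\item If $X$ and $Y$ are indecomposable, then $[X[2]:Y]=[Y[2]:X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $n=2$. By the long exact sequences, the two sides are obtained from $2\hom(X,Y)$ by subtracting the ranks of $\alpha\mapsto\alpha e_X$ and $\alpha\mapsto e_Y\alpha$, respectively. These maps agree by~\eqref{eq:natural}. The general case follows by induction from~\eqref{eq:CG}.

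(2) We may assume that $X\not\cong Y$. An endomorphism of an indecomposable module is the sum of a scalar and a nilpotent map, so it is invertible exactly when its trace is non-zero. Hence $[Z:Y]$ is the rank of the pairing
\[
\Hom(Y,Z)\times\Hom(Z,Y)\to L,\qquad(\alpha,\beta)\mapsto\tr(\beta\alpha).
\]
Morphisms $\alpha=\binom{\alpha_0}{\alpha_1}\colon Y\to X[2]$ and $\beta=(\beta_1\ \ \beta_0)\colon X[2]\to Y$ are the solutions of
\begin{align*}
\rho_X\alpha_0&=\alpha_0\rho_Y, & \rho_X'\alpha_0+\rho_X\alpha_1&=\alpha_1\rho_Y,\\
\beta_0\rho_X&=\rho_Y\beta_0, & \beta_1\rho_X+\beta_0\rho_X'&=\rho_Y\beta_1 .
\end{align*}
In each row, differentiate the first equation and subtract the second. This shows that
\[
\alpha^\sharp=(\alpha_0'-\alpha_1\ \ \ \alpha_0)\colon Y[2]\to X,\qquad
\beta^\sharp=\binom{\beta_0}{\beta_0'-\beta_1}\colon X\to Y[2]
\]
are morphisms. Since $X\not\cong Y$, the endomorphism $\alpha_0\beta_0$ is nilpotent. Thus
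\[
\tr(\alpha^\sharp\beta^\sharp)=\bigl(\tr(\alpha_0\beta_0)\bigr)'-\tr(\beta\alpha)=-\tr(\beta\alpha).
\]
So an invertible matrix of values of the pairing for $(Y,X[2])$ gives one of the same size for $(X,Y[2])$. Hence $[X[2]:Y]\leq[Y[2]:X]$, and equality follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:bounded}
For every $A_L$-module $X$, the number of non-constant summands in a decomposition of $X[n]$ into indecomposables is bounded independently of $n$.
\end{lemma}
\begin{proof}
Let $Y$ and $Z$ be modules. The space $\Hom(Y,Z[n])$ is the kernel of the reduction modulo $\epsilon^n$ of a matrix over $L[[\epsilon]]$ which does not depend on $n$. This is the matrix of
\[
\Phi\longmapsto\Bigl(\sum_i\tfrac{\epsilon^i}{i!}\,\rho_Z(a)^{(i)}\Phi-\Phi\rho_Y(a)\Bigr)_a,
\]
where $a$ runs through a basis of $A$. By the Smith normal form, there are integers $h(Y,Z)\geq0$, $c(Y,Z)\geq0$ and $\ell_i\geq1$ such that
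\[
\hom(Y,Z[n])=n\,h(Y,Z)+\sum_{i=1}^{c(Y,Z)}\min(n,\ell_i)\qquad(n\geq1).
\]
We have $h(Y,Z)=\lim_n\hom(Y,Z[n])/n$ and $c(Y,Z)=\hom(Y,Z)-h(Y,Z)$. So $h$ and $c$ are additive on direct sums in each variable. By~\eqref{eq:CG} and Lemma~\ref{lem:symmetric}(1), we have $h(Y[n],Z)=h(Y,Z[n])=n\,h(Y,Z)$. Therefore
\begin{equation}\label{eq:c}
c(Y[n],Z)=c(Y,Z[n])=\sum_{i=1}^{c(Y,Z)}\min(n,\ell_i).
\end{equation}

Now let $Y$ be a non-constant indecomposable summand of $X[n]$. Since $e_Y\neq0$, we have $\hom(Y,Y[2])<2\hom(Y,Y)$, and so $c(Y,Y)\geq1$. By additivity, $c(X[n],Y)\geq1$. Then $c(X,Y)\geq1$ by~\eqref{eq:c}. Hence the number of such summands is at most $c(X,X[n])$, which is bounded by~\eqref{eq:c}.
\end{proof}

We need the following result of Happel, Preiser and Ringel~\cite{HPR}. Let $\Gamma$ be a connected, locally finite graph without loops, possibly with multiple edges. A function on its vertices is \emph{additive} if twice its value at any vertex is the sum of its values at the neighbours, counted with multiplicity. \emph{If $\Gamma$ has an unbounded additive function with positive integer values, then $\Gamma$ is the one-sided infinite path $A_\infty$.}

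\begin{theorem}\label{thm:ray}
Let $X$ be a non-constant indecomposable $A_L$-module. Then there is a module $B$ such that $B[n]$ is indecomposable and non-constant for every $n\geq1$, and $X\cong B[j]$ for some $j$.
\end{theorem}
\begin{proof}
Consider the graph whose vertices are the pairs $(Y,i)$, where $Y$ is an isomorphism class of indecomposable $A_L$-modules and $i\in\Z/2$. Join $(Y,i)$ and $(Z,i+1)$ by $[Y[2]:Z]$ edges. This is well defined by Lemma~\ref{lem:symmetric}(2). The graph is locally finite and has no loops. Let $\Gamma$ be the connected component of $(X,0)$. Since $\dim Y[2]=2\dim Y$, the dimension is an additive function on $\Gamma$.

If $Y$ is constant, then $Y[2]\cong Y\oplus Y$, so $(Y,0)$ and $(Y,1)$ form a component by themselves. Hence all modules in $\Gamma$ are non-constant. By~\eqref{eq:CG}, $X[n]$ is a summand of $X[2]\cdots[2]$, with $n-1$ brackets. So all its indecomposable summands occur in $\Gamma$, and by Lemma~\ref{lem:bounded} their number is bounded. As $\dim X[n]=n\dim X$, the dimension is unbounded on $\Gamma$.

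Thus $\Gamma$ is $A_\infty$. Let $B_1,B_2,\ldots$ be the modules at its consecutive vertices, and put $B_0=0$. Then $B_n[2]\cong B_{n+1}\oplus B_{n-1}$ for all $n\geq1$. Comparing with~\eqref{eq:CG} gives $B_n\cong B_1[n]$ by induction, and we take $B=B_1$.
\end{proof}

\begin{corollary}\label{cor:multiples}
If $A$ has infinitely many indecomposable modules with dimension vector $\mathbf d$, then it has infinitely many with dimension vector $n\mathbf d$, for every $n\geq1$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:transfer}, there is a non-constant indecomposable $A_L$-module with dimension vector $\mathbf d$. Write it as $B[j]$, as in Theorem~\ref{thm:ray}. Since $B[m]$ is filtered by $m$ copies of $B$, the module $B[nj]$ has dimension vector $n\mathbf d$. It is indecomposable and non-constant, so Lemma~\ref{lem:transfer} applies again.
\end{proof}

\begin{remark}\label{rem:defect}
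Defects are also multiplied by $n$. Indeed, if $C$ is constant, then $C[n]\cong C^n$. By Lemma~\ref{lem:symmetric}(1), we get $\hom(C,X[n])=n\hom(C,X)$ and $\hom(X[n],C)=n\hom(X,C)$. If $P$ is the projective cover of $S$, then
\[
\ext(S,X)=\hom(\operatorname{rad}P,X)-\hom(P,X)+\hom(S,X).
\]
Hence $f_S(X[n])=nf_S(X)$.
\end{remark}

\section{Endpoints and wild algebras}\label{sec:endpoints}

\subsection{Families with endpoints}

Over a gentle algebra, the tangent class of a family of band modules is an almost split sequence. We first check that this fails for some family over a wild algebra, and then examine a smallest family for which it fails.

\begin{lemma}\label{lem:notAR}
If $A$ has a wild bimodule $T$ of rank $r$, then there is an indecomposable $A_L$-module of dimension $r$ whose tangent class is neither zero nor almost split.
\end{lemma}
\begin{proof}
In each dimension, the defining properties of $T$ are first-order, so they persist over $L$. Write $\Psi$ for the resulting exact functor from $L\langle x,y\rangle$-modules to $A_L$-modules. A short exact sequence of finite dimensional modules splits if and only if its middle term is isomorphic to the sum of its end terms. Hence $\Psi$ takes non-split sequences to non-split sequences.

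Let $W_0$ be the one-dimensional module on which $x$ and $y$ act as $t$ and $0$. The space $\Ext^1(W_0,W_0)$ has a basis $\eta_x,\eta_y$, obtained by perturbing the action of $x$ and of $y$, respectively. Put $X=\Psi(W_0)$. Since $T$ is defined over $k$, we have $e_X=\Psi(\eta_x)$.

Let $g\colon W\to W_0$ be the epimorphism in $\eta_y$. The kernel of pullback along $g$ is spanned by $\eta_y$. So $\eta_xg\neq0$, and hence $e_X\Psi(g)\neq0$. But $\Psi(g)$ is not a split epimorphism, because $\Psi(W)$ is indecomposable of dimension $2r$. Thus $e_X$ is non-zero and not almost split.
\end{proof}

\begin{proposition}\label{prop:endpoint}
If $A$ has a wild bimodule of rank $r$, then there are a non-constant indecomposable $A_L$-module $X$ of dimension at most $r$ and a simple module $S$ such that $f_S(X)+f^S(X)>0$.
\end{proposition}
\begin{proof}
Among the indecomposable modules whose tangent class is neither zero nor almost split, let $X$ have least dimension. Then $\dim X\leq r$ by Lemma~\ref{lem:notAR}. Write $e=e_X$.

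Let $I$ be indecomposable with $\dim I<\dim X$. Then $e_I$ is zero or almost split. No morphism $\alpha\colon X\to I$ is a split epimorphism, and no morphism $\beta\colon I\to X$ is a split monomorphism. By~\eqref{eq:natural}, we get $\alpha e=e_I\alpha=0$ and $e\beta=\beta e_I=0$. Factoring an arbitrary morphism through its image, we deduce:
\begin{enumerate}
\item[(a)] $\alpha e=0$ for every non-injective morphism $\alpha$ starting at $X$;
\item[(b)] $e\beta=0$ for every non-surjective morphism $\beta$ ending at $X$.
\end{enumerate}

Since $e\neq0$, the module $X$ is not projective. Let $\sigma\in\Ext^1(X,\tau X)$ be the class of an almost split sequence. The epimorphism $X[2]\to X$ does not split, so it factors through the epimorphism in $\sigma$. This gives a morphism $\xi\colon X\to\tau X$ with $\xi e=\sigma$. By (a), $\xi$ is injective. It is not an isomorphism, because $e$ is not almost split. Let $C\neq0$ be its cokernel, and let $S$ be a simple submodule of $C$. Denote by $K$ the kernel of $\Ext^1(S,\xi)$. The exact sequence
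\[
0\to\Hom(S,X)\to\Hom(S,\tau X)\to\Hom(S,C)\to K\to0
\]
and~\eqref{eq:AR} give
\begin{equation}\label{eq:K}
\dim K=\hom(S,C)-f^S(X).
\end{equation}

Choose a linear form $\omega$ on $\Ext^1(X,\tau X)$ with $\omega(\sigma)=1$, and consider the pairing
\[
\Ext^1(S,X)/K\ \times\ \Hom(X,S)\to L,\qquad(\eta,\zeta)\mapsto\omega(\xi\eta\zeta).
\]
Let $\zeta\neq0$. By (b), the pullback of $e$ to $\ker\zeta$ vanishes. So $e=\eta\zeta$ for some $\eta\in\Ext^1(S,X)$, and then $\omega(\xi\eta\zeta)=\omega(\sigma)=1$. Thus no non-zero $\zeta$ lies in the kernel of the pairing. It follows that
\[
\ext(S,X)-\dim K\geq\hom(X,S).
\]
Together with~\eqref{eq:K}, this gives $f_S(X)+f^S(X)\geq\hom(S,C)>0$.
\end{proof}

\subsection{Moving an endpoint}

We now return to modules over $A$. Say that $Z$ is an \emph{$S$-extension} of $X$ if there is an exact sequence $0\to X\to Z\to S\to0$. A non-split $S$-extension of an indecomposable module may well be decomposable, and different modules may have the same $S$-extension. A positive defect allows us to avoid both problems.

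\begin{theorem}\label{thm:move}
Let $S$ be simple, and let $X_1,\ldots,X_N$ be pairwise non-isomorphic indecomposable $A$-modules of dimension $d$ with $f_S(X_i)>0$ for all $i$. Then there are $N$ pairwise non-isomorphic indecomposable modules, each of which is an $S$-extension of some $X_i$.
\end{theorem}
\begin{proof}
For fixed $\dim A$, $d$ and $N$, the statement is a first-order sentence about the field. So it is enough to prove it over $\overline{\F}_p$ for all primes $p>d$.

We shall find extensions which do not enlarge the socle. Treating each isomorphism class of socles separately, we may therefore assume that all $X_i$ have the same socle $\bigoplus_vS_v^{m_v}$. Here $S_1,\ldots,S_s$ are the simple modules. Put $m=(m_v)\in\Z^s$.

\emph{Step 1: a generic character.} Call $m'\in\Z^s$ \emph{proper} if $0\leq m'\leq m$ and $m'\neq0,m$. Let $g$ be the greatest common divisor of the $m_v$. Then $g\leq d<p$, and $\Z^s/\Z m\cong\Z/g\times\Z^{s-1}$. The finitely many proper vectors have non-zero image in this group. Choose a linear form on $\Z^{s-1}$ which does not vanish on any of their non-zero second components, and reduce it modulo a large prime $\ell$. We obtain a homomorphism $\Z^s\to\Z/g\times\Z/\ell\cong\Z/g\ell$ which kills $m$ and no proper vector.

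Choose a power $q$ of $p$ with $q\equiv1\pmod{g\ell}$, such that $A$, its simple modules and the $X_i$ are defined over $\F_q$. From now on we work over $\F_q$. By the choice of $q$, there are characters $\chi_v\colon\F_q^\times\to\mathbb C^\times$ with
\begin{equation}\label{eq:generic}
\prod_v\chi_v^{m_v}=1,\qquad\prod_v\chi_v^{m'_v}\neq1\quad\text{for every proper }m'.
\end{equation}
Let $I$ be the common injective envelope of the $X_i$, and let $G=\Aut(I)$. An element $u\in G$ acts on $\soc I$ by a tuple $(u_v)\in\prod_v\GL_{m_v}(\F_q)$. Define a character of $G$ by
\[
\theta(u)=\prod_v\chi_v(\det u_v).
\]

\emph{Step 2: the character detects indecomposability.} Let $Z$ be a submodule of $I$ containing $\soc I$. Two such submodules are isomorphic exactly when they lie in the same $G$-orbit. We claim that $Z$ is absolutely indecomposable if and only if $\theta$ is trivial on the stabiliser of $Z$.

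This stabiliser is the unit group of $R=\{u\in\End(I)\mid uZ\subseteq Z\}$. The restriction map $R\to\End(Z)$ is surjective. Its kernel kills $\soc I$, and so is nilpotent. Hence $Z$ is absolutely indecomposable if and only if $R$ is local with residue field $\F_q$. In that case every unit is a scalar times a unipotent element, and $\theta$ is trivial on it by~\eqref{eq:generic}.

If $R$ is not local, it contains an idempotent $\pi\neq0,1$. The multiplicities of $\pi(\soc I)$ form a proper vector $m'$. Then $\theta(x\pi+1-\pi)=\prod_v\chi_v(x)^{m'_v}$, and this differs from $1$ for some $x\in\F_q^\times$.

If $R$ is local with residue field $\F_{q^c}$ and $c>1$, then $R$ contains a copy of this field, and so $c$ divides each $m_v$. On $\F_{q^c}^\times$, the character $\theta$ is the composite of the norm with $\prod_v\chi_v^{m_v/c}$. The norm is surjective and $m/c$ is proper, so $\theta$ is non-trivial. This proves the claim.

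\emph{Step 3: raising and lowering.} Consider complex functions on the finite set of all submodules of $I$, with the standard inner product. Write $X\prec Z$ if $X\subset Z$ and $Z/X\cong S$. Define
\[
(U\varphi)(Z)=\sum_{X\prec Z}\varphi(X),\qquad(D\varphi)(Y)=\sum_{Y\prec X}\varphi(X).
\]
These operators commute with $G$. For distinct submodules $X$ and $X'$, we have $X,X'\prec X+X'$ if and only if $X\cap X'\prec X,X'$. There are no other candidates for a common upper or lower neighbour. So the off-diagonal terms of $\|U\varphi\|^2$ and $\|D\varphi\|^2$ agree, and
\begin{equation}\label{eq:norm}
\|U\varphi\|^2=\|D\varphi\|^2+\sum_X\frac{q^{\hom(S,I/X)}-q^{\hom(X,S)}}{q-1}\,|\varphi(X)|^2 .
\end{equation}
If $X\supseteq\soc I$, then $\Hom(S,I/X)\cong\Ext^1(S,X)$. In that case the coefficient of $|\varphi(X)|^2$ has the sign of $f_S(X)$.

Let $\mathcal H$ be the space of functions satisfying $\varphi(uX)=\theta(u)\varphi(X)$ for all $u\in G$. It has a basis with one element for each orbit on whose stabilisers $\theta$ is trivial. By Step~2, the orbits of the $X_i$ span an $N$-dimensional subspace $\mathcal H_0$ of $\mathcal H$. By~\eqref{eq:norm}, $U$ is injective on $\mathcal H_0$. So the functions in $U\mathcal H_0\subseteq\mathcal H$ involve at least $N$ orbits.

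Each of these orbits consists of $S$-extensions of some $X_i$ which contain $\soc I$, and by Step~2 they are absolutely indecomposable. Modules in different orbits are non-isomorphic over $\F_q$. By the Noether--Deuring theorem, they remain non-isomorphic over $\overline{\F}_p$.
\end{proof}

\begin{corollary}\label{cor:move}
Let $n\geq1$. If there are infinitely many indecomposable modules with dimension vector $\mathbf d$ and $f_S\geq n$, then there are infinitely many with dimension vector $\mathbf d+\dv S$ and $f_S\geq n-2$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:move} with $N$ arbitrarily large. For an $S$-extension $Z$ of $X$, the long exact sequences give $\ext(S,Z)\geq\ext(S,X)-1$ and $\hom(Z,S)\leq\hom(X,S)+1$.
\end{proof}

\subsection{Families in all large dimensions}

The $n$-th power of a family with a positive defect allows at least $n/2$ consecutive endpoint moves. For large $n$, this is enough to reach the dimension of the next power.

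\begin{theorem}\label{thm:main}
Let $A$ have a wild bimodule of rank $r$. For every $d\geq2r^2$ there are infinitely many indecomposable $A$-modules of dimension $d$ with a positive defect. None of these modules is isomorphic to its Auslander--Reiten translate.
\end{theorem}
\begin{proof}
Take $X$ and $S$ as in Proposition~\ref{prop:endpoint}. Duality exchanges the two kinds of defect and preserves non-constancy. So, replacing $A$ by $A^{\mathrm{op}}$ and $X$ by its dual if necessary, we may assume that $f_S(X)>0$.

Write $X\cong B[j]$ as in Theorem~\ref{thm:ray}, and put $b=\dim B$. Then $b\leq r$. By Remark~\ref{rem:defect}, we have $f_S(B)\geq1$, and hence $f_S(B[n])\geq n$ for all $n$. Each $B[n]$ is indecomposable and non-constant. By Lemma~\ref{lem:transfer}, there are infinitely many indecomposable $A$-modules of dimension $nb$ with $f_S\geq n$.

Let $d\geq2r^2$, and write $d=nb+i$ with $0\leq i<b$. Then $n\geq2b>2i$. Applying Corollary~\ref{cor:move} $i$ times, we obtain infinitely many indecomposable modules of dimension $d$ with $f_S\geq n-2i>0$. The last assertion follows from~\eqref{eq:AR}.
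\end{proof}

\begin{corollary}\label{cor:criteria}
The following are equivalent.
\begin{enumerate}
\item $A$ is tame.
\item For infinitely many $d$, all but finitely many indecomposable modules $X$ of dimension $d$ satisfy $X\cong\tau X$.
\item In each dimension, only finitely many indecomposable modules have a positive defect.
\end{enumerate}
In particular, $A$ is tame if there are infinitely many $d$ for which it has only finitely many indecomposable modules of dimension $d$.
\end{corollary}
\begin{proof}
If $A$ is tame, then the condition in (2) holds for every $d$ by~\cite[Theorem~D]{CB}, and (3) follows from~\eqref{eq:AR}. If $A$ is wild, then (2) and (3) fail by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Examples}

Let $A$ be gentle, realised as a tiling algebra as in~\cite{BCS}. The modules $B$ of Theorem~\ref{thm:ray} are the quasi-simple band modules with parameter in $L\setminus k$, and $B[n]$ corresponds to the $n$-th power of the closed curve. All their defects vanish. For the Kronecker algebra there is one primitive closed curve, which crosses the tiling twice. So families occur exactly in the even dimensions, and Theorem~\ref{thmB} does not extend to all representation-infinite algebras, even without the condition on $\tau$.

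Now let $A$ be the path algebra of the five subspace quiver, which is wild. Let $B$ consist of four lines in $L^2$ with cross-ratio $t$, together with the zero subspace. Let $S$ be the simple module at the fifth source. Then $\dim B=6$ and $f_S(B)=2$. The module $B[n]$ has dimension $6n$ and defect $2n$, and an endpoint move adds one vector to the fifth subspace. Corollary~\ref{cor:move} gives families in all dimensions from $6n$ to $7n$, and these intervals cover every $d\geq30$.

\end{document}
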